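\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\T}{\otimes}
\newcommand{\hk}{\hookrightarrow}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Schur positivity in all types]
{Schur positivity in all types: tensor products and lattice points}
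\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chari, Fourier and Sagaki conjectured that the tensor product of two irreducible
representations grows when the highest weights approach each other along every coroot,
their sum being fixed. We prove such inclusions for every simple Lie algebra, the
exceptional ones included, up to a saturation factor and after enlarging the set of
coroots to an explicit finite set. The same holds for any family of representations
whose multiplicities count lattice points in a cone. The proof rests on a necessary and
sufficient condition for a four-point inequality between numbers of lattice points.
We also apply the result to the polytopes attached to representations of the degenerate
group $SL_n^a$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\g$ be a simple Lie algebra with weight lattice $P$, and let $V_\la$ be the
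irreducible module with highest weight $\la$. All the products $V_\la\T V_\mu$ with a
given sum $\la+\mu$ contain the same Cartan component $V_{\la+\mu}$. How do their other
components compare? Chari, Fourier and Sagaki \cite{CFS} proposed the following answer.
If $\la+\mu=\la'+\mu'$ and
\begin{equation}\label{order}
\min\{\la(h),\mu(h)\}\le\min\{\la'(h),\mu'(h)\}
\end{equation}
for all positive coroots $h$, then $V_\la\T V_\mu$ should embed into $V_{\la'}\T V_{\mu'}$.

The conjecture is closely tied to the PBW degenerations of \cite{FFL}, \cite{Fe}.
The tensor product degenerates to the fusion product, and the expected relations of the
latter depend only on $\la+\mu$ and on the minima in \eqref{order} (see \cite{Fo}).
In this way Barth and Kus \cite{BK} settled types $A_2$ and $C_2$ and a part of type
$G_2$; see \cite{DF} for recent work in this direction. In type $A$ the conjecture goes
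back to Lam, Postnikov and Pylyavskyy (see \cite{LPP}, \cite{DP}) and was proved by
Speyer \cite{S}. A Kac--Moody version is studied in \cite{GJ}. The proofs in \cite{BK}
and \cite{S} use polytopes of a very special shape, and no such polytopes are known
in types $F_4$, $E_6$, $E_7$, $E_8$.

Here we show that an arbitrary polyhedral rule for the multiplicities already yields
exact inclusions. Our main theorem is the following.

\begin{thm}\label{main}
For every simple Lie algebra $\g$ there are integers $D\ge1$, $M\ge0$ and a finite subset
$\cK$ of the coroot lattice, containing the positive coroots, with the following property.
Let $\la,\mu,\la',\mu'$ be dominant weights with $\la+\mu=\la'+\mu'$ and $\la-\la'\in DP$.
Assume that every $h\in\cK$ satisfies either $\la(h)=\la'(h)$ or
\begin{equation}\label{margin}
\min\{\la(h),\mu(h)\}+M\le\min\{\la'(h),\mu'(h)\}.
\end{equation}
Then there is an embedding of $\g$-modules $V_\la\T V_\mu\hk V_{\la'}\T V_{\mu'}$.
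\end{thm}

The data $D$, $M$, $\cK$ are computed by linear algebra from the inequalities of
Berenstein and Zelevinsky \cite{BZ}. The hypotheses involve only the differences of the
four weights. In particular, the weights may be singular, and they may be arbitrarily
large compared with their differences. No congruence is imposed on $\la-\mu$, and
$\la'-\mu'$ need not be proportional to $\la-\mu$.

The conjecture itself says that one can take $D=1$, $M=0$ and let $\cK$ consist of the
positive coroots. We do not prove this, although our construction gives these values for
$\msl_3$.

Our main tool is a criterion for the inequality
\begin{equation}\label{four}
f(x)\,f(x+a+b)\le f(x+a)\,f(x+b),
\end{equation}
where $f$ counts lattice points in the slices of a polytope. Fix the directions of the
facets and let their positions vary. We show that \eqref{four} holds for all these
polytopes as soon as it holds for their supports, that is, as soon as the right-hand side
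is positive whenever the left-hand side is.

Some cases of \eqref{four} were known. For polytopes cut out by differences of
coordinates it is due to Speyer \cite[Theorem 5.1]{S}, who used the Ahlswede--Daykin
theorem. The passage from \eqref{four} to tensor products through the symmetry of the two
factors is also taken from \cite{S} (see \cite{L} for a further development). For $a=b$
the inequality expresses log-concavity along a line. This was recently established for
contingency tables, with applications to totally unimodular polytopes, in the paper of
Leake and Mohammadi Yekta \cite{LM}. For tensor product multiplicities log-concavity was
conjectured by Okounkov \cite{O} and disproved in \cite{CDW}. Our proof lets the best
constant in \eqref{four} improve itself. This device is modelled on Ball's inequality for
the Brascamp--Lieb constants (see \cite{BCCT}). The order $\sqsubseteq$ and the circuits
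used below are standard tools of integer programming \cite{Gr}, \cite{R}.

The paper has four sections.\\
Section 1 introduces polyhedral families and the constants $D$, $M$, $\cK$.\\
Section 2 contains the statements and examples.\\
The proofs occupy Section 3, and Section 4 describes what remains open.

\section{Notation and basic objects}
\subsection{Polyhedral families.}
Let $G$ be a connected complex reductive group with weight lattice $P$, which we identify
with some $\bZ^r$. We set $V_\la=0$ if $\la\in P$ is not dominant. We write $[E:V_\nu]$ for
the multiplicity of $V_\nu$ in $E$ and put $c_{\la\mu}^\nu=[V_\la\T V_\mu:V_\nu]$.
These numbers are zero for non-dominant $\nu$.

\begin{dfn}
A function $F:\bZ^k\to\bZ_{\ge0}$ is \emph{polyhedral} if there is a finite system of
homogeneous non-strict linear inequalities with integer coefficients in
$(x,t)\in\bZ^k\oplus\bZ^d$ such that $F(x)$ is the number of solutions $t$.
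A family $(E_x)_{x\in\bZ^k}$ of finite-dimensional $G$-modules is \emph{polyhedral} if the
function $(x,\nu)\mapsto[E_x:V_\nu]$ is polyhedral.
\end{dfn}

Polyhedral functions are stable under integral linear substitutions. They are stable under
products, since one can combine two systems with separate variables $t$. They are also
stable under summation over some of the variables, provided the sums are finite, since
these variables can be added to $t$.

We use the following consequence of the explicit formulas in \cite[Section 2]{BZ}.
These formulas are stated for semisimple algebras. The center only adds linear equations.

\begin{prop}[Berenstein--Zelevinsky]\label{BZ}
The function $(\la,\mu,\nu)\mapsto c_{\la\mu}^\nu$ on $P^3$ is polyhedral. For a Levi
subgroup $L\subset G$, the restrictions $(V_\la|_L)_{\la\in P}$ form a polyhedral family of
$L$-modules.
\end{prop}

\begin{example}\label{irr}
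The family $(V_\la)_{\la\in P}$ is polyhedral. One takes $d=0$ and the conditions that
$\nu=\la$ and that $\la$ is dominant.
\end{example}

\begin{example}\label{skew}
Suppose that a product $L_1\times L_2$ of connected groups is a finite cover of a Levi
subgroup of $G$. By Proposition \ref{BZ}, the $L_2$-modules
$V_{\la/\eta}=\Hom_{L_1}(V^{L_1}_\eta,V_\la)$ form a polyhedral family indexed by
$(\la,\eta)$. For general linear groups this construction gives the skew Schur functions.
\end{example}

\begin{example}\label{dyck}
Let $\bm=(m_{i,j})_{1\le i\le j\le n-1}$ be non-negative integers. Following
\cite[Section 4]{Fe}, let $S_\bm$ be the set of collections $\bs=(s_\beta)$ of non-negative
integers, indexed by the positive roots of $\msl_n$, such that
\[
\sum_{\beta\in\mathbf p}s_\beta\le\sum_{i\le k\le l\le j}m_{k,l}
\]
for each Dyck path $\mathbf p$ from $\al_i$ to $\al_j$. Put
$\chi_\bm=\sum_{\bs\in S_\bm}z^\bs$, and put $\chi_\bm=0$ if $\bm$ has a negative entry.
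These are the characters of a polyhedral family for the torus $(\bC^*)^{n(n-1)/2}$.
\end{example}

\subsection{Systems and boxes.}
Let $\Lambda=\bZ^k\oplus\bZ^d$ and let $\pi(x,t)=x$. A \emph{system} is a list
$\ell=(\ell_1,\dots,\ell_p)$ of integral linear forms on $\Lambda$ such that the map
$\ell:\Lambda\to\bZ^p$ is injective. A \emph{box} is a product $B\subset\bZ^p$ of $p$
finite, possibly empty, intervals. We set
\[
X_B(x)=\{v\in\Lambda:\ \ell(v)\in B,\ \pi(v)=x\},\qquad f_B(x)=\#X_B(x).
\]
For $u,w\in\Lambda_\bR$ we write $u\sqsubseteq w$ if each $\ell_j(u)$ lies in the closed
interval with endpoints $0$ and $\ell_j(w)$. This is a partial order.

\begin{dfn}
A pair $(a,b)$ of vectors in $\bZ^k$ \emph{splits} if for every $w\in\Lambda$ with
$\pi(w)=a+b$ there is $u\in\Lambda$ with $u\sqsubseteq w$ and $\pi(u)=a$.
\end{dfn}

\subsection{Circuits.}\label{constants}
A vector $c\in\bR^p$ is a \emph{dependency} if $\sum_jc_j\ell_j(x,t)$ does not depend
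on $t$. We then denote this form by $\ka_c(x)$. A \emph{circuit} is a non-zero primitive
integral dependency whose support is minimal under inclusion. There are finitely many
circuits. Every dependency $c$ is a non-negative combination of circuits whose non-zero
entries have the same signs as the corresponding entries of $c$ (see \cite{R}).

We attach to a system the following data.
\begin{itemize}
\item $\cK$ is the set of non-zero forms $\ka_c$, where $c$ is a circuit.
\item $D$ is the least common multiple of the non-zero $d\times d$ minors of the
$p\times d$ matrix of the forms $\ell_j(0,t)$. This matrix has rank $d$. For $d=0$ we
put $D=1$.
\item $M=0$ if $D=1$ or $\cK$ is empty. Otherwise $M=(k+d)D\max|\ka(\pi(g))|$. Here
$\ka\in\cK$, and $g$ runs over the primitive lattice vectors on those lines which are
intersections of hyperplanes $\ell_j=0$.
\end{itemize}

\begin{dfn}\label{adm}
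A pair $(a,b)$ of vectors in $\bZ^k$ is \emph{admissible} if $a\in D\bZ^k$ and every
$\ka\in\cK$ with $\ka(a)\ne0$ satisfies
\[
\ka(a)\ka(b)\ge0\quad\text{and}\quad|\ka(b)|\ge M.
\]
\end{dfn}

\section{Lattice points and tensor products}
This section contains the statements. The three theorems are proved in Section 3.

\subsection{Lattice points.}
We fix a system $\ell$.

\begin{thm}\label{crit}
A pair $(a,b)$ splits if and only if
\[
f_B(x)f_B(x+a+b)\le f_B(x+a)f_B(x+b)
\]
for all boxes $B$ and all $x\in\bZ^k$.
\end{thm}

The next theorem describes the splitting pairs up to the constants $D$ and $M$.

\begin{thm}\label{split}
Every admissible pair splits. Conversely, if $(a,b)$ splits and $a+b\in D\bZ^k$, then
$\ka(a)\ka(b)\ge0$ for all $\ka\in\cK$.
\end{thm}

\begin{example}
Neither constant can be dropped. The number of integers $t$ with $2t=x$ violates
\eqref{four} for $x=0$ and any odd $a=b$. Thus divisibility is needed. Next let
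\[
f(x_1,x_2)=\#\{(t_1,t_2)\in\bZ^2:\ 0\le t_1\le x_1,\ 0\le 2t_2-t_1\le x_2\}.
\]
Here $\cK=\{\pm x_1,\pm x_2\}$. For $a=(2r,0)$ and $b=(0,2r)$ with $r\ge1$ all the products
$\ka(a)\ka(b)$ vanish, but
\[
f(0)f(a+b)=2r^2+2r+1>(r+1)^2=f(a)f(b).
\]
Hence no amount of divisibility replaces the margin $M$.
\end{example}

\subsection{Tensor products.}

\begin{thm}\label{family}
For every polyhedral family $(E_x)_{x\in\bZ^k}$ of $G$-modules there is a system such that
\[
E_x\T E_{x+a+b}\hk E_{x+a}\T E_{x+b}
\]
as $G$-modules, for all $x\in\bZ^k$ and all pairs $(a,b)$ which split. In particular,
this holds for all admissible pairs.
\end{thm}

Theorem \ref{main} is the case of Example \ref{irr}. It has the following consequence.

\begin{cor}\label{sat}
In the notation of Theorem \ref{main}, let $N\ge M$ be a positive multiple of $D$.
Let $\la,\mu,\la',\mu'$ be dominant weights with $\la+\mu=\la'+\mu'$. Assume that
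\eqref{order} holds strictly for each $h\in\cK$ with $\la(h)\ne\la'(h)$. Then
\[
V_{N\la+\eta}\T V_{N\mu+\eta}\hk V_{N\la'+\eta}\T V_{N\mu'+\eta}
\]
for every dominant weight $\eta$.
\end{cor}
\begin{proof}
A strict inequality between integers acquires a gap of at least $N$ after multiplication
by $N$. Adding $\eta$ does not change the gap.
\end{proof}

\begin{rem}
Log-concavity of multiplicities, combined with the symmetry of the two factors, could
only compare $(\la,\mu)$ with the pairs on the segment from $(\la,\mu)$ to $(\mu,\la)$.
The strict inequalities in Corollary \ref{sat} define a non-empty open cone in the space
of all quadruples with $\la+\mu=\la'+\mu'$.
\end{rem}

\begin{example}
Let $\g=\msl_3$, let $\la,\mu,\nu$ be dominant and let $\la+\mu-\nu=p\al_1+q\al_2$.
Write $\la_i$, $\mu_i$ for the values on the simple coroots. In the Lusztig
parametrization, $c_{\la\mu}^\nu$ is the number of integers $t$ with
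$0\le t\le\min\{p,q\}$ and
\begin{gather*}
p-t\le\la_1,\qquad t+\max\{0,q-p\}\le\la_2,\\
q-t\le\mu_2,\qquad t+\max\{0,p-q\}\le\mu_1.
\end{gather*}
Fix $\la+\mu$ and $\nu$, as in the proof of Theorem \ref{family} below. Together with
dominance, these conditions become bounds on the forms
$t$, $t+\la_1$, $t-\la_2$, $\la_1$, $\la_2$. Hence $D=1$, $M=0$ and
$\cK=\{\pm\la_1,\pm\la_2,\pm(\la_1+\la_2)\}$. We recover the full conjecture for $\msl_3$,
which is a known case.
\end{example}

Applied to Example \ref{skew}, Theorem \ref{family} gives inclusions between products of
the modules $V_{\la/\eta}$ in all types. They are analogues of the inequalities of
\cite{LPP} for skew Schur functions. Example \ref{dyck} gives the following statement.

\begin{cor}\label{pbw}
For each $n$ there are $D$, $M$, $\cK$ such that the polynomial
\[
\chi_{\bm+a}\,\chi_{\bm+b}-\chi_\bm\,\chi_{\bm+a+b}
\]
has non-negative coefficients for all $\bm$ and all admissible pairs $(a,b)$.
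\end{cor}

\begin{rem}
The set $S_\bm$ is conjectured in \cite{Fe} to label a monomial basis of the
$SL_n^a$-module $M_\bm$. For $\bm$ supported on the diagonal this is the theorem of
\cite{FFL}. Whenever it holds for the four collections involved, Corollary \ref{pbw}
compares $M_\bm\T M_{\bm+a+b}$ with $M_{\bm+a}\T M_{\bm+b}$ in each weight and each
PBW-degree. It was observed in \cite{Fe} that the equality
$S_{\bm^1}+S_{\bm^2}=S_{\bm^1+\bm^2}$ can fail. Our argument does not need it.
\end{rem}

\section{Proofs}
\subsection{A bounded ratio.}
We first prove \eqref{four} up to a constant.

\begin{lem}\label{finite}
If $(a,b)$ splits, then there is a real number $R\ge0$ such that
\begin{equation}\label{R}
f_B(x)f_B(x+a+b)\le R\,f_B(x+a)f_B(x+b)
\end{equation}
for all boxes $B$ and all $x\in\bZ^k$.
\end{lem}
\begin{proof}
Let $W=\{w\in\Lambda:\pi(w)=a+b\}$. Among the vectors for which the numbers $\ell_j(w)$
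have given signs, $\sqsubseteq$ is the componentwise order on
$(|\ell_j(w)|)_j\in\bZ_{\ge0}^p$. By Dickson's lemma, $W$ has finitely many minimal
elements. Every element of $W$ lies above a minimal one, because only finitely many
lattice vectors lie below it.

For each minimal $w_0$ choose a lattice vector $u\sqsubseteq w_0$ with $\pi(u)=a$.
Let $U$ be the finite set of these vectors. For each $w\in W$ we can now fix
$u(w)\in U$ with $u(w)\sqsubseteq w$.

Take $v\in X_B(x)$ and $v'\in X_B(x+a+b)$, and put $u=u(v'-v)$. For every $j$, both
$\ell_j(v+u)$ and $\ell_j(v'-u)$ lie between $\ell_j(v)$ and $\ell_j(v')$. Therefore
\[
(v+u,\ v'-u)\in X_B(x+a)\times X_B(x+b).
\]
The pair $(v,v')$ is determined by its image together with $u$. So \eqref{R} holds with
$R=\#U$.
\end{proof}

\subsection{Doubling.}
\begin{proof}[Proof of Theorem \ref{crit}]
Suppose that $(a,b)$ splits. The set of all $R\ge0$ for which \eqref{R} holds for every
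$B$ and $x$ is closed, and it is non-empty by Lemma \ref{finite}. Let $R$ be its least
element. We show that $R\le1$.

Fix $B$ and $x$. For $z\in\Lambda$ with $\pi(z)=2x+a+b$ put
\[
B_z=B\cap(\ell(z)-B).
\]
This is again a box. The condition $\ell(v)\in B_z$ says that both $\ell(v)$ and
$\ell(z-v)$ belong to $B$. Hence the involution $v\mapsto z-v$ gives
\[
f_{B_z}(x)=f_{B_z}(x+a+b),\qquad f_{B_z}(x+a)=f_{B_z}(x+b).
\]
Inequality \eqref{R} for the box $B_z$ thus reads $f_{B_z}(x)^2\le R\,f_{B_z}(x+a)^2$,
that is,
\begin{equation}\label{sqrt}
f_{B_z}(x)\le\sqrt R\;f_{B_z}(x+a).
\end{equation}
Counting pairs of lattice points according to their sum $z$, we find
\begin{align*}
\sum_zf_{B_z}(x)&=f_B(x)f_B(x+a+b),\\
\sum_zf_{B_z}(x+a)&=f_B(x+a)f_B(x+b).
\end{align*}
Both sums run over all $z$ with $\pi(z)=2x+a+b$ and have finitely many non-zero terms.
Summing \eqref{sqrt} over $z$, we obtain \eqref{R} with $\sqrt R$ in place of $R$.
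Since $B$ and $x$ were arbitrary, the minimality of $R$ gives $R\le\sqrt R$. Thus $R\le1$.

Conversely, assume the inequality of the theorem and let $w\in\Lambda$ satisfy
$\pi(w)=a+b$. Let $B$ be the smallest box containing $0$ and $\ell(w)$. Then
$f_B(0)f_B(a+b)\ge1$, so $X_B(a)$ is non-empty. Any of its elements $u$ satisfies
$u\sqsubseteq w$ and $\pi(u)=a$.
\end{proof}

\subsection{Splitting.}
We first solve the splitting problem over the reals.

\begin{lem}\label{real}
Let $a,b\in\bR^k$ satisfy $\ka(a)\ka(b)\ge0$ for all $\ka\in\cK$. Then for every
$w\in\Lambda_\bR$ with $\pi(w)=a+b$ there is $u\in\Lambda_\bR$ with $u\sqsubseteq w$ and
$\pi(u)=a$.
\end{lem}
\begin{proof}
Let $Z\subset\bR^p$ be the product of the closed intervals with endpoints $0$ and
$\ell_j(w)$. Let $A=\ell(\{a\}\times\bR^d)$. We have to show that $A$ meets $Z$.

Suppose it does not. Since $A$ is an affine subspace and $Z$ is convex and compact, some
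$c\in\bR^p$ is constant on $A$, with a value greater than its maximum on $Z$. Then $c$ is
a dependency and
\begin{equation}\label{sep}
\ka_c(a)>\sum_j\max\{0,\ c_j\ell_j(w)\}.
\end{equation}
Write $c$ as a non-negative combination of circuits whose signs agree with those of $c$.
Both sides of \eqref{sep} are additive with respect to such a decomposition. Hence
\eqref{sep} holds for some circuit $c$. Put $\ka=\ka_c$. The right-hand side of
\eqref{sep} is at least $0$ and at least $\sum_jc_j\ell_j(w)=\ka(a)+\ka(b)$. We conclude
that $\ka(a)>0$ and $\ka(b)<0$, contrary to the assumption.
\end{proof}

\begin{lem}\label{round}
For every $w\in\Lambda$ there is $w'\in D\Lambda$ such that $w'\sqsubseteq w$ and
$|\ka(\pi(w-w'))|\le M$ for all $\ka\in\cK$.
\end{lem}
\begin{proof}
If $D=1$, take $w'=w$. If $\cK$ is empty, take $w'=0$. Otherwise choose signs
$\varepsilon_j=\pm1$ such that $w$ belongs to the cone
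\[
C=\{v\in\Lambda_\bR:\ \varepsilon_j\ell_j(v)\ge0\text{ for all }j\}.
\]
This cone is pointed, because $\ell$ is injective. Its extreme rays are spanned by some of
the vectors $g$ from the definition of $M$. By Carath\'eodory's theorem,
$w=\sum_is_ig_i$ with at most $k+d$ such vectors $g_i\in C$ and real $s_i\ge0$. Put
\[
w'=\sum_iD\lfloor s_i/D\rfloor\,g_i .
\]
Both $w'$ and $w-w'$ lie in $C$, so $w'\sqsubseteq w$. The coefficients of the $g_i$ in
$w-w'$ belong to $[0,D)$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $(a,b)$ be admissible and let $w\in\Lambda$ satisfy $\pi(w)=a+b$. Take $w'$ from
Lemma \ref{round} and put $b'=\pi(w')-a$. Then $|\ka(b')-\ka(b)|\le M$ for all
$\ka\in\cK$. Admissibility now gives $\ka(a)\ka(b')\ge0$ for all $\ka\in\cK$.
By Lemma \ref{real}, the polyhedron
\[
Q=\{t\in\bR^d:\ (a,t)\sqsubseteq w'\}
\]
is non-empty. It is bounded because $\ell$ is injective, so it has a vertex $t$.
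This vertex solves $d$ independent equations, each of the form
\[
\ell_j(0,t)=-\ell_j(a,0)\qquad\text{or}\qquad\ell_j(0,t)=\ell_j(w')-\ell_j(a,0).
\]
The right-hand sides are divisible by $D$, and the determinant divides $D$. By Cramer's
rule $t\in\bZ^d$. Since $(a,t)\sqsubseteq w'\sqsubseteq w$, the pair $(a,b)$ splits.

For the converse, let $c$ be a circuit with support $J$ and choose $j_0\in J$. The forms
$\ell_j(0,t)$ with $j\in J\setminus\{j_0\}$ are linearly independent. Extend them to a
basis of $(\bR^d)^*$ consisting of forms $\ell_j(0,t)$, $j\in I$. As $a+b\in D\bZ^k$,
Cramer's rule gives $t\in\bZ^d$ such that $w=(a+b,t)$ satisfies $\ell_j(w)=0$ for all
$j\in I$. Take $u\sqsubseteq w$ with $\pi(u)=a$. Then $\ell_j(u)=0$ for $j\in I$, and so
\[
\ka_c(a)=c_{j_0}\ell_{j_0}(u),\qquad\ka_c(a+b)=c_{j_0}\ell_{j_0}(w).
\]
Hence $\ka_c(a)$ lies between $0$ and $\ka_c(a)+\ka_c(b)$. This means that
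$\ka_c(a)\ka_c(b)\ge0$.
\end{proof}

\subsection{The embeddings.}
\begin{proof}[Proof of Theorem \ref{family}]
By Proposition \ref{BZ}, the function
\[
(y,y',\nu)\longmapsto[E_y\T E_{y'}:V_\nu]=
\sum_{\xi,\zeta}[E_y:V_\xi]\,[E_{y'}:V_\zeta]\,c_{\xi\zeta}^\nu
\]
is polyhedral. Fix inequalities in $(y,y',\nu,t)$ which present it, and substitute
$y'=\sigma-y$. They take the form
\begin{equation}\label{ineq}
\ell_j(y,t)\ge r_j(\sigma,\nu),
\end{equation}
where the integral linear forms $\ell_j$ do not depend on $\sigma$ and $\nu$. If the map
$\ell$ is not injective, append the coordinate functions of $(y,t)$ to the list, without
imposing new inequalities. This is the required system.

Now let $(a,b)$ split, fix $x$ and a dominant $\nu$, and put
\[
\sigma=2x+a+b,\qquad F(y)=[E_y\T E_{\sigma-y}:V_\nu].
\]
Only finitely many integral solutions $(y,t)$ of \eqref{ineq} have $y$ equal to one of
$x$, $x+a$, $x+b$, $x+a+b$. Choose a box $B$ as follows. For the forms occurring in
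\eqref{ineq}, the lower endpoints are the numbers $r_j(\sigma,\nu)$. All other endpoints
are taken so far out that $\ell$ maps these solutions into $B$. Then $F=f_B$ at the four
points, and Theorem \ref{crit} gives
\[
F(x)F(x+a+b)\le F(x+a)F(x+b).
\]
Interchanging the tensor factors shows that $F(y)=F(\sigma-y)$. The last inequality thus
says $F(x)^2\le F(x+a)^2$, so that
\[
[E_x\T E_{x+a+b}:V_\nu]\le[E_{x+a}\T E_{x+b}:V_\nu].
\]
This holds for every $\nu$, and complete reducibility gives the embedding. Admissible
pairs split by Theorem \ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be the simply connected group with Lie algebra $\g$. Apply Theorem \ref{family}
to the family $(V_\la)_{\la\in P}$ and take $D$, $M$, $\cK$ from Subsection
\ref{constants}. The elements of $\cK$ are integral forms on $P$, so they lie in the coroot
lattice. We add the positive coroots to $\cK$, which only strengthens the hypothesis. Put
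\[
x=\mu,\qquad a=\la-\la'=\mu'-\mu,\qquad b=\la'-\mu .
\]
Then $x+a=\mu'$, $x+b=\la'$, $x+a+b=\la$ and $a\in DP$.

Let $h\in\cK$ satisfy $a(h)\ne0$. By \eqref{margin} and the equality
$\la+\mu=\la'+\mu'$, the number $\la'(h)$ lies between $\la(h)$ and $\mu(h)$, at distance
at least $M$ from both. Hence $a(h)b(h)\ge0$ and $|b(h)|\ge M$. The pair $(a,b)$ is
therefore admissible, and $V_\mu\T V_\la\hk V_{\mu'}\T V_{\la'}$.
\end{proof}

\section{Open questions and further directions}
Two things separate Theorem \ref{main} from the conjecture of \cite{CFS}: the additional
elements of $\cK$, and the constants $D$ and $M$. By Theorems \ref{crit} and \ref{split},
no element of $\cK$ can be ignored by an argument which applies to all boxes of a given
system. To go further by this method one has to change the system.

There is more freedom for this than we have used. The proof of Theorem \ref{family} works
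equally well if, for each $\sigma$ and $\nu$, one has
\begin{equation}\label{slices}
c_{\la,\sigma-\la}^\nu=\sum_Bf_B(\la),\qquad f_B(\la)=f_B(\sigma-\la),
\end{equation}
for a finite collection of boxes of one fixed system. In type $A$ the slices of Speyer's
skeps \cite{S} play this role.

\begin{question}
In the exceptional types, is there a decomposition \eqref{slices} for a system all of whose
circuit forms are multiples of coroots?
\end{question}

A positive answer would give Theorem \ref{main} with $\cK$ equal to the set of positive
coroots. If in addition $D=1$, it would give the full conjecture.

Finally, our embeddings come from a count of multiplicities, so they carry no information
about the gradings predicted by the theory of PBW degenerations.

\begin{question}
Under the hypotheses of Theorem \ref{main}, is the fusion product of $V_\la$ and $V_\mu$ a
quotient of the fusion product of $V_{\la'}$ and $V_{\mu'}$?
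\end{question}

\begin{thebibliography}{BCCT}

\bibitem[BK]{BK} L.~Barth, D.~Kus,
\emph{Graded decompositions of fusion products in rank two}, Kyoto J. Math. 62 (2022).

\bibitem[BCCT]{BCCT} J.~Bennett, A.~Carbery, M.~Christ, T.~Tao,
\emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals},
Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem[BZ]{BZ} A.~Berenstein, A.~Zelevinsky,
\emph{Tensor product multiplicities, canonical bases and totally positive varieties},
Invent. Math. 143 (2001), 77--128.

\bibitem[CFS]{CFS} V.~Chari, G.~Fourier, D.~Sagaki,
\emph{Posets, tensor products and Schur positivity},
Algebra Number Theory 8 (2014), 933--961.

\bibitem[CDW]{CDW} C.~Chindris, H.~Derksen, J.~Weyman,
\emph{Counterexamples to Okounkov's log-concavity conjecture},
Compos. Math. 143 (2007), 1545--1557.

\bibitem[DP]{DP} G.~Dobrovolska, P.~Pylyavskyy,
\emph{On products of $\msl_n$ characters and support containment},
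J. Algebra 316 (2007), 706--714.

\bibitem[DF]{DF}
\emph{The dual fusion algebra: Algebraic properties and Schur positivity},
preprint, arXiv:2612.37094.

\bibitem[Fe]{Fe} E.~Feigin,
\emph{Degenerate $SL_n$: representations and flag varieties}, arXiv:1202.5848.

\bibitem[FFL]{FFL} E.~Feigin, G.~Fourier, P.~Littelmann,
\emph{PBW filtration and bases for irreducible modules in type $A_n$},
Transform. Groups 16 (2011), 71--89.

\bibitem[Fo]{Fo} G.~Fourier,
\emph{New homogeneous ideals for current algebras: filtrations, fusion products and Pieri
rules}, Mosc. Math. J. 15 (2015), 49--72.

\bibitem[GJ]{GJ} T.~Goertzen, S.~Jeralds,
\emph{Tensor product embeddings and support containment in affine type}, arXiv:2612.36117.

\bibitem[Gr]{Gr} J.~E.~Graver,
\emph{On the foundations of linear and integer linear programming I},
Math. Programming 9 (1975), 207--226.

\bibitem[LPP]{LPP} T.~Lam, A.~Postnikov, P.~Pylyavskyy,
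\emph{Schur positivity and Schur log-concavity}, Amer. J. Math. 129 (2007), 1611--1622.

\bibitem[LM]{LM} J.~Leake, M.~Mohammadi Yekta,
\emph{Log-concavity and approximate counting for totally unimodular polytopes},
arXiv:2609.39917.

\bibitem[L]{L} J.~Liu, \emph{Convexity and Schur positivity}, arXiv:2612.49094.

\bibitem[O]{O} A.~Okounkov, \emph{Why would multiplicities be log-concave?},
in: The orbit method in geometry and physics, Progr. Math. 213, Birkh\"auser, 2003,
329--347.

\bibitem[R]{R} R.~T.~Rockafellar, \emph{The elementary vectors of a subspace of $R^N$},
in: Combinatorial Mathematics and its Applications, Univ. North Carolina Press, 1969,
104--127.

\bibitem[S]{S} D.~E.~Speyer,
\emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy},
arXiv:2601.05007.

\end{thebibliography}

\end{document}
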